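\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm,centering]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eorb}{e_{\mathrm{orb}}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Euler characteristic of symplectic 4-orbifolds]{On the Euler characteristic of symplectic 4-orbifolds with vanishing canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Jo and Park that a closed symplectic $4$-orbifold with isolated singularities and rationally trivial canonical class has nonnegative orbifold Euler characteristic. The original proof uses Chen's Calabi--Yau covering theorem, the surjectivity of the period map for K3 surfaces, and the orbifold Bogomolov--Miyaoka--Yau inequality. Ours uses none of these. The algebraic geometry is replaced by one numerical identity for root lattices and the computation of four determinants.
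\end{abstract}

\maketitle

\section{Introduction}

The orbifold Euler characteristic of a closed $4$-orbifold $X$ with isolated singularities is
\[
\eorb(X)=e(X)-\sum_{p\in\Sing(X)}\left(1-\frac1{|\Gamma_p|}\right),
\]
where $\Gamma_p$ denotes the isotropy group at $p$. When $X$ is a projective surface with numerically trivial canonical divisor, the orbifold Bogomolov--Miyaoka--Yau (BMY) inequality shows that this number is nonnegative \cite{Miy84,KT87}. For smooth symplectic $4$-manifolds with torsion canonical class, nonnegativity follows from the Betti number bounds of Li \cite{Li06} and Bauer \cite{Bau08}. Jo and Park recently found a common generalization.

\begin{theorem}[{\cite[Theorem 1.6]{JP26}}]\label{thm:main}
Every closed, effective symplectic $4$-orbifold $X$ with isolated singularities and $K_X=0\in H^2(X;\Q)$ satisfies $\eorb(X)\geq0$.
\end{theorem}

Their proof, the only earlier one we know of, is a reduction to the projective case. Chen's covering theorem \cite{Che20} and Bauer's bound turn a counterexample into one whose exceptional spheres span a primitive root sublattice of the K3 lattice. Shimada's criterion \cite{Shi07}, which rests on the surjectivity of the period map, produces a projective K3 surface with the same singularities. That surface violates the orbifold BMY inequality.

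We show that no complex surface needs to be constructed. To each irreducible ADE root lattice $P$ there corresponds a finite subgroup $\Gamma_P\subset\mathrm{SU}(2)$. For an ADE root lattice $R$, set
\[
\delta(R):=\sum_P\left(\rk P+1-\frac1{|\Gamma_P|}\right),
\]
where $P$ runs over the irreducible summands of $R$. We prove the following by hand, in about a page of arithmetic.

\begin{theorem}\label{thm:lattice}
Let $\Lambda$ be an even unimodular lattice of signature $(3,19)$, and let $R\subset\Lambda$ be a primitive sublattice that is a negative definite \textup{ADE} root lattice. Then $\delta(R)<24$.
\end{theorem}

The statement is that of \cite[Lemma 5.2]{JP26}, where it is derived from the geometry of K3 surfaces; our contribution is the direct proof. We also replace Chen's theorem by an elementary covering argument. Apart from textbook material, our proof of Theorem \ref{thm:main} uses only the existence of symplectic resolutions and two theorems on smooth $4$-manifolds, those of Bauer and Rohlin. All three are used in \cite{JP26} as well.

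\subsection*{Outline of the proofs}
For Theorem \ref{thm:lattice}, let $k\geq 3$ be the corank of $R$. Reduction modulo $2$ and $3$ shows that $60(24-\delta(R))$ is $38k-144$ plus three nonnegative terms. This settles $k\geq4$. For $k=3$, the same identity leaves four lattices, and each is excluded because a certain determinant is a quadratic nonresidue.

For Theorem \ref{thm:main}, we first trivialize the canonical class of the smooth locus on a cyclic cover. Among orbifolds with this property, $\eorb$ is bounded below. If its infimum were negative, an orbifold close to the infimum would have no nontrivial finite cover, and its resolution would contradict Theorem \ref{thm:lattice}.

\medskip
Several ideas are borrowed. The lower bound for $\eorb$, its use to reach an orbifold without covers, and the recognition of the K3 lattice are due to Jo and Park \cite[Section 3]{JP26}; we include full proofs. The estimate $\delta(R)\leq\frac32\rk R$ already occurs in \cite[Lemma 1]{CKO03}. Our cyclic cover is a weak form of the cover in \cite{Che20}, itself an analogue of the index-one cover of algebraic geometry. The two obstructions in Lemma \ref{lem:obstructions} are special cases of Nikulin's conditions for primitive embeddings \cite[Theorem 1.12.2]{Nik79}, and we prove them directly. Nikulin's theory underlies the classification of ADE configurations on K3 surfaces \cite{Shi07,GPP24}, which we do not use. Local invariants of quadratic forms were also used to exclude singularity types by Hwang and Keum \cite{HK11}.

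Section \ref{sec:prelim} sets up notation and states the quoted results. Theorem \ref{thm:lattice} is proved in Section \ref{sec:lattice}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices}\label{subsec:lattices}
Root lattices are taken to be negative definite, $U$ is the hyperbolic plane, and $+$ denotes orthogonal direct sum. A sublattice is \emph{primitive} if the quotient is torsion-free. We need the following standard data.
\[
\begin{array}{c|cccccc}
P&A_n&D_n\ (n\text{ even})&D_n\ (n\text{ odd})&E_6&E_7&E_8\\ \hline
|\Gamma_P|&n+1&4(n-2)&4(n-2)&24&48&120\\
P^*/P&\Z/(n+1)&(\Z/2)^2&\Z/4&\Z/3&\Z/2&0
\end{array}
\]

Let $L$ be an even lattice and $q$ a prime. The $\mathbb{F}_q$-vector space $L_q:=L/qL$ carries the quadratic form $x^2/2$, with associated bilinear form $x\cdot y$. We write $\nu_q(L)$ for the dimension of the radical of this bilinear form. It equals $\dim\,(L^*/L)\otimes\mathbb{F}_q$, since both are the corank of the Gram matrix modulo $q$.

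If $q\nmid\det L$, then the Kronecker symbol $\bigl(\frac{\det L}{q}\bigr)$ depends only on the quadratic space $L_q$. For odd $q$, this is the Legendre symbol of the discriminant. For $q=2$, the symbol is $1$ or $-1$ according as $\det L\equiv\pm1$ or $\pm3\pmod 8$, and it records the Arf invariant of $L_2$. Indeed, over the $2$-adic integers $L$ splits into blocks $\bigl(\begin{smallmatrix}2a&1\\1&2b\end{smallmatrix}\bigr)$, and such a block has determinant $4ab-1$ and Arf invariant $ab \bmod 2$.

\subsection{Symplectic 4-orbifolds}\label{subsec:orbifolds}
From now on, an \emph{orbifold} is a closed, connected, effective symplectic $4$-orbifold with isolated singularities. Each singular point $p$ has a neighborhood $B^4/\Gamma_p$, with $\Gamma_p\subset\mathrm{U}(2)$ acting freely on $S^3$. It is a \emph{rational double point} when $\Gamma_p\subset\mathrm{SU}(2)$. We write $X^\circ=X-\Sing(X)$. The class $K_X$ restricts on $X^\circ$ to the rational image of the integral class $K_{X^\circ}=-c_1(TX^\circ)$.

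A connected $d$-fold covering of $X^\circ$ restricts over $(B^4-\{0\})/\Gamma_p$ to a union of pieces $(B^4-\{0\})/H$ with $H\subset\Gamma_p$. Filling in the origins and pulling back the symplectic form gives an orbifold $Y$, which we call a \emph{cover of $X$ of degree $d$}. Since $\eorb(X)=e(X^\circ)+\sum_p1/|\Gamma_p|$, and the indices $[\Gamma_p:H]$ over each $p$ add up to $d$, we have
\begin{equation}\label{eq:mult}
\eorb(Y)=d\cdot\eorb(X).
\end{equation}

Suppose that an orbifold $Y$ has only rational double points, and let $W$ be the complement of small open cones around them. The symplectic resolution of \cite[Theorem 3.3]{CFM08}, applied with the minimal resolutions as local models, is a closed symplectic $4$-manifold $M=W\cup N$. Its symplectic form agrees on $W$ with that of $Y$. The part $N$ has one component for each singular point, namely the plumbing of symplectic $(-2)$-spheres along the corresponding Dynkin diagram. Thus $R:=H_2(N;\Z)$ is an ADE root lattice, and it embeds in $H_2(M;\Z)$ because its form is nondegenerate. A plumbing of $\ell$ spheres along a tree has Euler characteristic $\ell+1$, so
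\begin{equation}\label{eq:resolution}
\eorb(Y)=e(M)-\delta(R).
\end{equation}

Finally, we quote two results on smooth manifolds.

\begin{theorem}\label{thm:smooth}
Let $M$ be a closed, connected, smooth $4$-manifold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Bauer \cite[Corollary 1.2]{Bau08})} If $M$ is symplectic and $K_M$ is torsion, then $b_2^+(M)\leq3$.
\item \textup{(Rohlin \cite{Roh52})} If $M$ is spin, then $16$ divides $\sigma(M)$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:lattice}}\label{sec:lattice}

Let $R\subset\Lambda$ be as in the theorem, and put $k:=22-\rk R$. Then $k\geq3$, because $R$ is negative definite. We first extract two consequences of primitivity.

\begin{lemma}\label{lem:obstructions}
Let $q$ be a prime.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\nu_q(R)\leq k$.
\item Suppose that $k=3$ and that $R$ has three summands $A_{n-1}$, where $n\geq3$ and $q\mid\binom n2$. Let $R'\subset R$ be obtained by deleting an end vertex from each of the three. If $q\nmid\det R'$, then $\bigl(\frac{\det R'}{q}\bigr)=1$.
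\end{enumerate}
\end{lemma}

\begin{proof}
By primitivity, $R_q$ is a subspace of codimension $k$ in the nondegenerate space $\Lambda_q$. Its radical lies in its orthogonal complement, which has dimension $k$. This proves (a).

In (b), the space $R'_q$ is nondegenerate of dimension $16$, so $\Lambda_q=R'_q+V$ with $V$ nondegenerate of dimension $6$. Number the simple roots $e_1,\dots,e_{n-1}$ of $A_{n-1}$ along the diagram, with $e_{n-1}$ the deleted one. The vector $v=\sum_i ie_i$ is nonzero modulo $q$, is orthogonal to $e_1,\dots,e_{n-2}$, and has $v^2/2=-\binom n2$. The three vectors so obtained span a $3$-dimensional subspace of $V$ on which the quadratic form vanishes. Hence $V$ is hyperbolic, that is, $\Lambda_q\cong(R'+3U)_q$. Now compare Kronecker symbols, using $\det\Lambda=\det(3U)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Define an additive function on ADE root lattices by
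\[
c(P):=72\rk P+18\nu_2(P)+16\nu_3(P)-60\,\delta(P).
\]
The coefficients are chosen to make $c$ vanish on $A_1$, $A_2$ and $A_4$. If $P$ is irreducible of rank $\ell$, then $c(P)=12(\ell-5)+60/|\Gamma_P|+18\nu_2(P)+16\nu_3(P)$. The values for $\ell\leq6$ are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc|cccc}
P&A_1&A_2&A_3&A_4&D_5&A_6&D_4&A_5&D_6&E_6\\ \hline
(\nu_2,\nu_3)&(1,0)&(0,1)&(1,0)&(0,0)&(1,0)&(0,0)&(2,0)&(1,1)&(2,0)&(0,1)\\
c(P)&0&0&9&0&23&\frac{144}{7}&\frac{63}{2}&44&\frac{207}{4}&\frac{61}{2}
\end{array}
\]
For $\ell=7$ we have $\nu_2(P)=1$ and $c(P)>42$, and for $\ell\geq8$ we have $c(P)>36$. Thus $c\geq0$, and the only irreducible lattices with $c\leq30$ are the first six in the table.

Substituting $\rk R=22-k$ in the definition of $c(R)$ gives
\begin{equation}\label{eq:key}
60\bigl(24-\delta(R)\bigr)=(38k-144)+18\bigl(k-\nu_2(R)\bigr)+16\bigl(k-\nu_3(R)\bigr)+c(R).
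\end{equation}
The last three terms are nonnegative, by Lemma \ref{lem:obstructions}(a) and the above. Suppose that $\delta(R)\geq24$. Then $38k\leq144$, so $k=3$ and
\begin{equation}\label{eq:budget}
18\bigl(3-\nu_2(R)\bigr)+16\bigl(3-\nu_3(R)\bigr)+c(R)\leq30.
\end{equation}
In particular, only the first six types occur in $R$. Hence $\nu_3(R)$ counts the summands $A_2$, and $\nu_2(R)$ counts the summands of odd rank. The latter number is odd because $\rk R=19$, and it is not $1$ by \eqref{eq:budget}. So it is $3$, and
\[
R=(3-a-d)A_1+aA_3+dD_5+(3-m)A_2+bA_6+jA_4
\]
with $a,b,d,j,m\geq0$. The inequality \eqref{eq:budget} and the condition $\rk R=19$ become
\[
9a+16m+\tfrac{144}{7}b+23d\leq30,\qquad a-m+3b+2(d+j)=5.
\]
By the equation, $a+m+b$ is odd, hence positive. The inequality then forces $d=0$, and either $a+m+b=1$ or $(a,m,b)=(3,0,0)$. The equation determines $j$, so four lattices remain. We apply Lemma \ref{lem:obstructions}(b) to each.
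\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|cc|l|l}
(a,m,b)&R&n&q&R'&\det R'\\ \hline
(1,0,0)&2A_1+3A_2+A_3+2A_4&3&3&5A_1+A_3+2A_4&2\cdot40^2\\
(0,1,0)&3A_1+2A_2+3A_4&5&5&3A_1+2A_2+3A_3&2\cdot48^2\\
(0,0,1)&3A_1+3A_2+A_4+A_6&3&3&6A_1+A_4+A_6&35\cdot8^2\\
(3,0,0)&3A_2+3A_3+A_4&4&2&6A_2+A_4&5\cdot27^2
\end{array}
\]
In every row $q\nmid\det R'$, and $\bigl(\frac23\bigr)=\bigl(\frac25\bigr)=\bigl(\frac{35}3\bigr)=\bigl(\frac52\bigr)=-1$. This contradicts the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Call an orbifold $Y$ \emph{admissible} if $K_{Y^\circ}=0\in H^2(Y^\circ;\Z)$. Filling in finitely many smooth points does not change $H^2$. Therefore a cover of an orbifold $X$ is admissible as soon as $K_{X^\circ}$ pulls back to zero on the covering space of $X^\circ$. In particular, covers of admissible orbifolds are admissible.

\begin{lemma}\label{lem:admissible}
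An orbifold $X$ with $K_X=0\in H^2(X;\Q)$ has an admissible cover. An admissible orbifold has only rational double points.
\end{lemma}

\begin{proof}
The class $K_{X^\circ}$ is torsion, say of order $r$. It is therefore the Bockstein of a class $\alpha\in H^1(X^\circ;\Z/r)=\operatorname{Hom}(\pi_1(X^\circ),\Z/r)$. On the finite covering defined by $\ker\alpha$, the class $\alpha$ pulls back to zero, and hence so does $K_{X^\circ}$.

On a link $S^3/\Gamma_p$, the anticanonical bundle is the flat line bundle of the character $\det\colon\Gamma_p\to\mathrm{U}(1)$. The map $c_1\colon\operatorname{Hom}(\Gamma_p,\mathrm{U}(1))\to H^2(S^3/\Gamma_p;\Z)$ is injective, because $H^1(S^3/\Gamma_p;\mathbb{R})=0$. For an admissible orbifold, this character is thus trivial.
\end{proof}

The next lemma follows \cite[Section 3]{JP26}, with Theorem \ref{thm:lattice} taking the place of the algebraic geometry.

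\begin{lemma}\label{lem:bounds}
Let $Y$ be an admissible orbifold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\eorb(Y)\geq-9/2$.
\item If $H_1(Y^\circ;\Z)=0$, then $\eorb(Y)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=W\cup N$ and $R$ be as in Section \ref{subsec:orbifolds}, and write $b^\pm=b_2^\pm(M)$. All coefficients are integral. The class $K_M$ vanishes on $W$ by assumption, and on $N$ by the adjunction formula. Since $H^1(\partial W)=0$, the Mayer--Vietoris sequence gives $K_M=0$. Consequently $M$ is spin, $2e(M)+3\sigma(M)=K_M^2=0$, and $b^+\leq3$ by Theorem \ref{thm:smooth}(a).

(a) We have $\delta(A_1)=\frac32$, and $\ell+1\leq\frac32\ell$ for $\ell\geq2$. Hence $\delta(R)\leq\frac32\rk R\leq\frac32b^-$. As $e(M)=\frac32(b^--b^+)$, formula \eqref{eq:resolution} gives $\eorb(Y)\geq-\frac32b^+\geq-\frac92$.

(b) Here $H_1(W)=0$. The components of $N$ are simply connected and have connected boundaries, so $H_1(M)=0$ and $H_2(M)$ is an even unimodular lattice. The relation $2e(M)+3\sigma(M)=0$ now reads $\sigma(M)=-4(1+b^+)$. By Theorem \ref{thm:smooth}(b) and $b^+\leq3$, we get $(b^+,b^-)=(3,19)$ and $e(M)=24$. Moreover, $H_2(M)/R$ embeds in
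\[
H_2(M,N)\cong H_2(W,\partial W)\cong H^2(W),
\]
which is torsion-free because $H_1(W)=0$. So $R$ is primitive, and $\eorb(Y)=24-\delta(R)>0$ by \eqref{eq:resolution} and Theorem \ref{thm:lattice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\eorb$ is additive over components, it is enough to treat connected $X$. By Lemma \ref{lem:admissible} and \eqref{eq:mult}, it suffices to show that
\[
\mu:=\inf\{\eorb(Y): Y\text{ admissible}\}
\]
is nonnegative. It is finite by Lemma \ref{lem:bounds}(a). If $\mu<0$, choose an admissible $Y$ with $\eorb(Y)<\mu/2$. By Lemma \ref{lem:bounds}(b), the finitely generated group $H_1(Y^\circ;\Z)$ is nonzero, so it has a nontrivial finite quotient. This yields a cover $Z$ of $Y$ of degree $d\geq2$. Then $Z$ is admissible and $\eorb(Z)=d\cdot\eorb(Y)<\mu$, which is absurd.
\end{proof}

\begin{remark}
The inequality in Theorem \ref{thm:lattice} is strict, so our proof also simplifies the equality case \cite[Theorem 1.9]{JP26}. There, the Kobayashi--Todorov characterization of torus quotients \cite{KT87} serves only to prove \cite[Lemma 5.2]{JP26}, and it can now be dispensed with.
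\end{remark}

\end{document}
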